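# Equivariant excision for a single representation of a compact Lie group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dotto and Moi expressed genuine equivariant linearity, for a finite group, as one condition on cubes. We define an excision condition for each representation $V$ of a compact Lie group, using squares indexed by the sphere $S(V)$. It recovers the cubical condition for permutation representations. We prove that it is equivalent both to stability under $V$-fold suspension and to a partial excision axiom together with a specified set of Wirthmüller isomorphisms. No pointedness, reducedness, enrichment or presentability is assumed, and $V$ need not have a trivial summand. We determine all implications between these conditions, and we answer negatively a question of Dotto and Moi about restriction to subgroups.

## 1. Introduction

### Known results

Let $G$ be finite, with regular representation $\rho$. Dotto and Moi [DM] construct a homotopy theory of $G$-diagrams. They call a homotopy functor $\Phi$ *$G$-excisive* if it takes cocartesian $G_+$-cubes to cartesian ones. Their main theorem on excision concerns reduced, simplicially enriched functors between pointed $G$-model categories, and has three parts.

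- $G$-excision implies the Wirthmüller isomorphisms [DM, 3.17].
- It is equivalent to $\Phi\simeq\Omega^\rho\Phi\Sigma^\rho$, provided the target is locally finitely presentable and coinduction detects equivalences [DM, 3.23, 3.25].
- For pointed spaces, it is equivalent to ordinary excision together with taking indexed wedges to indexed products [DM, 3.28].

They ask whether, in the unpointed case, $G$-excision implies $H$-excision for $H\le G$ [DM, 3.13].

The strongest related results I know are the following.

- Blumberg [B] treats compact Lie groups. For based continuous functors from finite based $G$-complexes to based $G$-spaces, stability for a whole universe is equivalent to excision and Wirthmüller isomorphisms. His universes contain the trivial representation.
- Cnossen [C] relates invertibility of all representation spheres to Wirthmüller isomorphisms in presentable, fibrewise stable $G$-categories.
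- Lewis [Le] shows that the stable category indexed on a universe is governed by the orbits that embed in it.
- Dotto [D] develops higher excision for finite groups. Nardin [N] develops linearity over atomic orbital categories.
- Hilman and Linskens [HL] develop cubical excision over atomic orbital categories and deduce semiadditivity from invertibility of spheres. They compare notions of linearity for reduced finitary functors with presentable, spherically invertible target. They point out that this framework does not cover general compact Lie groups.

### New results

From now on $G$ is a compact Lie group, subgroups are closed, and representations are finite-dimensional and orthogonal. A *$G$-category* is a functor $\mathcal C:\mathrm{Orb}_G^{op}\to\mathrm{Cat}_\infty$. Write $\mathcal C^H=\mathcal C(G/H)$, and $\mathcal C(M)=\lim_{G/H\to M}\mathcal C^H$ for a $G$-space $M$.

**Standing assumption.** $F:\mathcal C\to\mathcal D$ is a $G$-functor, $\mathcal C$ has finite colimits and a terminal object $1$, and $\mathcal D$ has finite limits. These are meant in the equivariant sense recalled in §2.

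Let $M$ be a finite $G$-space. An *$M$-square* $(X,Y,Z)$ is a map $X\to Z$ in $\mathcal C^G$ with a factorization $X\to Y\to Z$ of its pullback to $\mathcal C(M)$. It is *cocartesian* if $Z=\operatorname{colim}_MY$ in $\mathcal C_{X/}$. It is *cartesian* if $X=\lim_MY$ in $\mathcal C_{/Z}$. For $M=S^0$ these are ordinary pushouts and pullbacks.

**Definition.** $F$ is *$V$-excisive* if, after restriction to each $H\le G$, it takes cocartesian $S(V)$-squares to cartesian ones.

The *join* $X\star M$ is the colimit in $\mathcal C_{X/}$ of the constant diagram $1$ on $M$. Let $T_MF(X)$ be the limit over $M$ of $F(1)\to F(X\star M)$, formed in $\mathcal D_{/F(X\star M)}$. There is a natural map $\theta_M:F\to T_MF$. We write $T_V,\theta_V$ when $M=S(V)$. If $\mathcal C$ is pointed and $F$ is *reduced*, meaning $F(1)=1$, then $T_VF=\Omega^VF\Sigma^V$.

For $K\le H$, let $L$ be the tangent $K$-representation of $H/K$. For a pointed object $Y$ of $\mathcal C^K$, collapsing onto a disc around $eK$ gives the *Wirthmüller map*
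$$F(H_+\wedge_KY)\longrightarrow \operatorname{Coind}_K^HF(S^L\wedge Y),$$
where coinduction is formed in $\mathcal D_{/F(1)}$. It is constructed in §4.

A *$V$-cell* in $\mathcal C^H$ is a cobase change of a map $\operatorname{Ind}_K^H(f)$, where $V^K\neq0$ and $f$ is any morphism of $\mathcal C^K$. If $V^H\ne0$, every morphism of $\mathcal C^H$ is a $V$-cell. Finally, put
$$\operatorname{Iso}_H(V)=\{H_v: 0\ne v\in V^{\oplus n},\ n\ge1\}.$$

**Theorem A.** For every representation $V$, the following are equivalent.

1. $F$ is $V$-excisive.
2. $\theta_V:F\to T_VF$ is an equivalence.
3. $\theta_V$ has a left inverse.
4. For every $H\le G$:
   - **(E)** $F$ takes every pushout in $\mathcal C^H$ along a $V$-cell to a pullback;
   - **(W)** the Wirthmüller maps for $K\le H$ are equivalences for all $K\in\operatorname{Iso}_H(V)$.

In (W) it suffices to take $K=H_v$ with $v\in S(V)$. If $V$ is the reduced permutation representation $\overline{\mathbb R}[J]$ of a nonempty finite $G$-set $J$, these conditions are also equivalent to:

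5. After restriction to each $H\le G$, $F$ takes cocartesian $J$-cubes to cartesian ones.

**Theorem B.** Every $V$-excisive functor is $W$-excisive if and only if $\operatorname{Iso}_G(W)\subseteq\operatorname{Iso}_G(V)$. If the inclusion fails, there is a counterexample among reduced endofunctors of pointed $G$-spaces.

**Theorem C.** Let $G$ be finite, and use the terminology of [DM].

(a) A $G$-excisive homotopy functor with pointed source is $H$-excisive for all $H\le G$. For a reduced homotopy functor $\Phi$ between arbitrary pointed $G$-model categories, the following are equivalent, with all constructions derived:

- (i) $\Phi$ is $G$-linear;
- (ii) $\Phi(c)\to\Omega^\rho\Phi(\Sigma^\rho c)$ is an equivalence for all $G$-objects $c$;
- (iii) $\Phi$ takes pushouts of $G$-objects to pullbacks, and $\Phi(\bigvee_Jc)\to\prod_J\Phi(c)$ is an equivalence for all $G$-objects $c$ and finite $G$-sets $J$;
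- (iv) $\Phi$ takes cocartesian $J$-cubes to cartesian ones for all nonempty finite $G$-sets $J$.

(b) For $G$ dihedral of order $8$, there is a $G$-excisive homotopy functor $sSet\to sSet^G$ that is not $H$-excisive for a subgroup $H$ of order $4$.

Theorem A extends all three parts of the Dotto–Moi theorem to compact Lie groups and removes their additional hypotheses. Compared with [B], [C] and [HL], it treats arbitrary functors between possibly unpointed and unstable categories, one representation at a time. It includes the case $V^G=0$, where ordinary excision can fail. Theorem C(b) answers the question of [DM, 3.13].

Factoring through a cartesian diagram is an idea of Goodwillie [G] and Rezk [R], used equivariantly in [DM]. Their argument takes unions of subsets, which has no direct counterpart for $S(V)$-squares. We replace it by localization at a moving point of the sphere (Proposition 3). Section 5 is a scanning argument in the style of McDuff [Mc].

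## 2. Preliminaries

We use the basic calculus of parametrized limits and colimits from [S, MW].

A $G$-space is *finite* if it is equivalent to a finite $G$-CW complex. Compact smooth $G$-manifolds, possibly with boundary, are finite [I]. A map of $G$-spaces is finite if its homotopy fibre over each $H$-fixed point is a finite $H$-space.

A $G$-category *has finite colimits* if each $\mathcal C^H$ has finite colimits, restrictions preserve them, and pullback along each finite map has a left adjoint satisfying base change. Finite limits are dual. Both properties pass to over- and under-categories. Terminal objects are required to be preserved by restriction.

For $Y\in\mathcal C_{X/}(N)$ and a finite $G$-space $A$ over $N$, write
$$Y(A)=\operatorname{colim}_A(Y|_A)\quad\text{in }\mathcal C_{X/}.$$
This preserves finite colimits in $A$. We often use that a union of two invariant open sets is their homotopy pushout.

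To work *over $N$ with a variable point $t$* means to base change to $N$, with $t$ the tautological point. For example, $t\mapsto N\setminus t$ denotes $(N\times N)\setminus\Delta\to N$. All such families below are fibre bundles on each fixed-point set. Their fibres have the equivariant homotopy type of compact manifolds with boundary. They are therefore finite maps.

### Shapes

A *shape* is a $G$-category $I$ that is a finite colimit of $G$-categories $G/H\times[n]$. Since $\operatorname{Fun}(-,\mathcal C)$ takes colimits to limits, colimits over shapes exist in $\mathcal C$. Dually, limits over shapes exist in $\mathcal D$. Finite $G$-spaces and finite $G$-posets are shapes.

A span of finite $G$-spaces $(A\leftarrow A_0\to A')$ defines the shape
$$A\sqcup_{A_0\times\{0\}}(A_0\times[1])\sqcup_{A_0\times\{1\}}A'.$$
A diagram on it is a pair $(Y,Y')\in\mathcal C(A)\times\mathcal C(A')$ with a map $Y|_{A_0}\to Y'|_{A_0}$. Computing maps to and from constant diagrams shows that its colimit and limit are
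$$\operatorname{colim}_AY\sqcup_{\operatorname{colim}_{A_0}Y}\operatorname{colim}_{A'}Y',\qquad \lim\nolimits_AY\times_{\lim_{A_0}Y'}\lim\nolimits_{A'}Y'.\tag{2.1}$$

Define $I$-squares, and (co)cartesian $I$-squares, exactly as for spaces. A square $(X,Y,Z)$ is cocartesian precisely when
$$X\sqcup_{\operatorname{colim}_IX}\operatorname{colim}_IY\to Z$$
is an equivalence. Hence cocartesian squares are closed under finite colimits, including induction. Dually, cartesian squares are closed under finite limits. Both classes are closed under retracts and contain the constant squares.

For an $I$-square $\Xi=(X,Y,Z)$, let $P(\Xi)$ be the limit of $FY$ in $\mathcal D_{/FZ}$. It depends only on the cocone $Y\to Z$. It is covariant in that cocone and contravariant in $I$. The square $F\Xi$ is cartesian precisely when the natural map
$$a:FX\to P(\Xi)$$
is an equivalence.

Let $M=|I|$ be the levelwise realization. The functor $\mathcal C(M)\to\operatorname{Fun}_G(I,\mathcal C)$ is fully faithful and its image contains the constant diagrams. So diagrams in this image have the same limits and colimits over $I$ as over $M$.

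Cocartesian $I$-squares with first vertex $X$ are the same as $I$-diagrams in $\mathcal C_{X/}$. The terminal one is therefore the *join square* $(X,1,X\star M)$, on which $P$ takes the value $T_MF(X)$. Thus each cocartesian $\Xi$ has a natural map
$$b:P(\Xi)\to T_MF(X),\qquad b\,a\simeq\theta_M.\tag{2.2}$$

In Theorem A, (1) implies (2) because join squares are cocartesian. Clearly (2) implies (3).

**Lemma 1.** For finite $G$-spaces $M,N$, the composite $F\to T_MF\to T_NT_MF$ is equivalent to $\theta_{N\star M}$.

*Proof.* There is a natural equivalence $(X\star A)\star B\simeq X\star(A\star B)$. Indeed, as functors of $B$ with values in $\mathcal C_{X\star A/}$, both sides preserve finite colimits and take the point to $1$.

Let $u\mapsto M_u$ be the tautological colimit cocone on $M^\triangleright$. Its value is a point for $u\in M$, and is $M$ at the cone point. Then
$$T_NT_MF(X)=\lim_{(v,u)\in N^\triangleright\times M^\triangleright}F\bigl(X\star(N_v\star M_u)\bigr).$$
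We have $N^\triangleright\times M^\triangleright=I^\triangleright$, where
$$I=(N^\triangleright\times M)\sqcup_{N\times M}(N\times M^\triangleright),\qquad |I|=N\star M.$$
On $I$, the space $N_v\star M_u$ is contractible.

By this decomposition of $I$, the colimits over $I$ of $N_v$, $M_u$ and $N_v\times M_u$ map by equivalences to $N$, $M$ and $N\times M$. Since $N_v\star M_u=N_v\sqcup_{N_v\times M_u}M_u$, the diagram $N_v\star M_u$ on $I^\triangleright$ is a colimit cocone. Applying $X\star-$ gives the join square of $X$ of shape $I$. This identifies the displayed limit, under $FX$, with $T_{N\star M}F(X)$. ∎

**Lemma 2.** If $\theta_M$ has a left inverse for $F$, it has one for the reduced functor $F_Z:\mathcal C_{/Z}\to\mathcal D_{/FZ}$, for every $Z\in\mathcal C^G$.

*Proof.* The join square of $X$ in $\mathcal C_{/Z}$ is cocartesian in $\mathcal C$. So (2.2) gives a natural factorization
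$$FX\to T_MF_Z(X)\to T_MF(X)$$
of $\theta_M$. The first map therefore has a left inverse as a map of functors $\mathcal C_{/Z}\to\mathcal D$.

Reduced functors $\mathcal C_{/Z}\to\mathcal D_{/FZ}$ form the fibre over $FZ$ of evaluation at $Z$, $\operatorname{Fun}_G(\mathcal C_{/Z},\mathcal D)\to\mathcal D^G$. The left inverse evaluates to a left inverse of $\mathrm{id}_{FZ}$. The space of these is contractible, so it lifts to a left inverse in the fibre. ∎

## 3. Localizing at a point of the sphere

Let $M=S(V)$. Let $N\subseteq M$ be a closed invariant submanifold, with an open invariant tubular neighbourhood $\pi:O\to N$. Consider the shape
$$I_N=(O\leftarrow O\setminus N\to M\setminus N).$$

**Proposition 3.** Suppose $\theta_V$ has a left inverse. Let $\Xi=(X,(B,Z),Z)$ be a cocartesian $I_N$-square whose component on $M\setminus N$ is $Z$, mapping identically to the last vertex. Then $F$ takes the $N$-square $(X,B|_N,Z)$ to a cartesian square.

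*Proof.* By Lemma 2, assume that $Z=1$ and $F$ is reduced. Write $T=T_V$ and $\theta=\theta_V$, and let $r$ be a left inverse of $\theta$. By (2.1),
$$P:=P(\Xi)=\lim\nolimits_OFB=\lim\nolimits_NFB.$$
We have $rba\simeq\mathrm{id}$ by (2.2). It remains to prove $arb\simeq\mathrm{id}$.

Work over $N$ with variable point $t$. Let $\iota_t:X\to B_t$ be the structure map and $\mathrm{ev}_t:P\to FB_t$ the projection. We claim that, in $\mathcal D(N)$,
$$TF(\iota_t)\circ b\simeq\theta\circ\mathrm{ev}_t.\tag{3.1}$$
Granting this, naturality of $r$ gives
$$\mathrm{ev}_t\,arb\simeq F(\iota_t)\,rb\simeq r\,TF(\iota_t)\,b\simeq r\theta\,\mathrm{ev}_t\simeq\mathrm{ev}_t.$$
The adjunction defining $\lim_N$ then gives $arb\simeq\mathrm{id}$.

To prove (3.1), let $U\subseteq O$ be the open ball around $t$ of a small fixed radius. Consider the shapes
$$I'=(O\leftarrow O\setminus t\to M\setminus t),\qquad I''=(U\leftarrow U\setminus t\to M\setminus t).$$
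Inclusions give maps $I_N\to I'\leftarrow I''$. All three shapes have realization $M$, compatibly with these maps.

The diagram $(B,1)$ is defined on $I'$ and restricts to the other two shapes. Let $Z,Z',Z''$ be its colimits in $\mathcal C_{X/}$ over $I_N,I',I''$. Since $O=U\cup(O\setminus t)$, formula (2.1) shows that $Z''\to Z'$ is an equivalence.

The ball $U$ contracts to $t$, so $B|_U$ is the constant diagram $B_t$ under $X$. Hence on $I''$ the diagram $(B,1)$ lifts to $\mathcal C_{B_t/}$, where its first component is initial. By (2.1), its colimit there is
$$Z_t=B_t\star(M\setminus t)\simeq1.$$
Here we use that $M$ is a sphere: $M\setminus t$ contracts to $-t$. We obtain a cocartesian $I''$-square $\Xi_t=(B_t,(B,1),Z_t)$. It satisfies $P(\Xi_t)=\lim_UFB=FB_t$, and its map $a$ is the identity. By (2.2), its map $b$ is $\theta:FB_t\to TF(B_t)$.

Apply these four colimit constructions to the map from $(B,1)$ to the terminal diagram. This gives a commutative diagram
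$$\begin{array}{ccccccc}
Z&\to&Z'&\xleftarrow{\ \simeq\ }&Z''&\to&Z_t\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
X\star M&=&X\star M&=&X\star M&\to&B_t\star M.
\end{array}$$
Inverting $Z''\to Z'$, we obtain a map of cocones on $I'$,
$$\kappa:\bigl((B,1)\to Z_t\bigr)\longrightarrow\bigl(1\to B_t\star M\bigr).$$

On $I''$, the map $\kappa$ comes from the canonical map from $\Xi_t$ to the join square of $B_t$. On $I_N$, identify the terminal objects $Z$ and $Z_t$. Then $\kappa$ comes from the canonical map from $\Xi$ to the join square of $X$, followed by the map of join squares induced by $\iota_t$.

Applying $P$ to $\kappa$ and its two restrictions therefore gives a commutative diagram
$$\begin{array}{ccccc}
\lim_OFB&\xleftarrow{\ =\ }&\lim_OFB&\xrightarrow{\ \mathrm{ev}_t\ }&FB_t\\
\downarrow&&\downarrow&&\downarrow\\
TF(B_t)&=&TF(B_t)&=&TF(B_t).
\end{array}$$
Its left vertical map is $TF(\iota_t)\circ b$ and its right vertical map is $\theta$. This is (3.1). ∎

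Take $N=O=M$, and apply the proposition to each subgroup. This proves (3)⇒(1), so conditions (1), (2) and (3) of Theorem A are equivalent.

**Corollary 4.** $F$ is $(V\oplus W)$-excisive if and only if it is both $V$-excisive and $W$-excisive. In particular, if $F$ is $V$-excisive and $V^K\ne0$, then $F$ takes all pushouts in $\mathcal C^K$ to pullbacks.

*Proof.* Use $S(V\oplus W)=S(W)\star S(V)$ and Lemma 1. If $\theta_V$ and $\theta_W$ are equivalences, so is $\theta_{V\oplus W}$. If $\theta_{V\oplus W}$ is an equivalence, then $\theta_V$ has a left inverse, and by symmetry so does $\theta_W$. For the last assertion, $V|_K$ has a trivial summand $\mathbb R$. ∎

## 4. From $V$-excision to (E) and (W)

Let $N$ be a closed $G$-manifold and $Y\in\mathcal C_{1/}(N)$. For a map $A'\to A$ of finite $G$-spaces over $N$, write $Y(A,A')=Y(A)\sqcup_{Y(A')}1$. The *scanning square* is the $N$-square
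$$\bigl(Y(N),\ t\mapsto Y(N,N\setminus t),\ 1\bigr).$$
Its map $a$ is the *scanning map*
$$w_N(Y):F(Y(N))\to\lim_{t\in N}F\bigl(Y(N,N\setminus t)\bigr),$$
with the limit formed in $\mathcal D_{/F(1)}$.

If $N=G/K$, then $Y$ is a pointed object of $\mathcal C^K$ and $Y(N)=G_+\wedge_KY$. Excision to a disc identifies $Y(N,N\setminus eK)$ with $S^L\wedge Y$. In this case $w_N(Y)$ is, by definition, the Wirthmüller map.

**Proposition 5.** Let $F$ be $V$-excisive, $N\subseteq S(V)$ a closed invariant submanifold, and $Y\in\mathcal C_{X/}(N)$.

(a) $F$ takes the $N$-square $\bigl(X,\ t\mapsto Y(N\setminus t),\ Y(N)\bigr)$ to a cartesian square.

(b) If $X=1$, then $w_N(Y)$ is an equivalence.

*Proof.* Keep the notation of §3. Define $E\in\mathcal C_{X/}(O)$ by $E_o=Y(N\setminus\pi(o))$, and consider the $I_N$-square
$$\Xi=\bigl(X,(E,Y(N)),Y(N)\bigr).$$
Regard the following open subsets of $M\times N$ as spaces over $N$ by the second projection:
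$$Q_1=\{(o,n)\in O\times N:n\ne\pi(o)\},\qquad Q_2=(M\setminus N)\times N.$$
By (2.1) and Fubini, the colimit of the middle of $\Xi$ in $\mathcal C_{X/}$ is
$$Y(Q_1)\sqcup_{Y(Q_1\cap Q_2)}Y(Q_2)=Y(Q_1\cup Q_2).$$
Now $Q_1\cup Q_2=\{(m,n):m\ne n\}$. Its projection to $N$ has equivariantly contractible fibres $M\setminus n$, so it is an equivalence. Thus $\Xi$ is cocartesian, and Proposition 3 gives (a).

For (b), take the pushout of the maps from $\Xi$ to the constant squares $1$ and $Y(N)$. This is the cocartesian $I_N$-square
$$\bigl(Y(N),\ (o\mapsto Y(N,N\setminus\pi(o)),\,1),\ 1\bigr).$$
Apply Proposition 3 again. ∎

*Proof of (1)⇒(4).* We may assume $H=G$. If $K\in\operatorname{Iso}_G(V)$, then $G/K$ embeds in some $S(V^{\oplus n})$. Corollary 4 and Proposition 5(b) give (W).

For (E), let $X\to Z$ be a cobase change of $\operatorname{Ind}_K^G(f)$ with $V^K\neq0$. By transitivity of induction, we may enlarge $K$ to the stabilizer of a unit vector. Then $N=G/K$ embeds in $S(V)$. Let $Y\in(\mathcal C^K)_{X/}$ be the cobase change of $f$ along the adjoint of the attaching map. Then $Z=Y(N)$.

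Given $X\to X'$, put $Y'=Y\sqcup_XX'$ and $Z'=Z\sqcup_XX'=Y'(N)$. Put $E_t=Y(N\setminus t)$ and $E'_t=Y'(N\setminus t)$. Since $E'=E\sqcup_XX'$, we have $Z'=Z\sqcup_EE'$ in $\mathcal C(N)=\mathcal C^K$. Corollary 4 gives
$$FE\simeq FZ\times_{FZ'}FE'.$$
Pullback $\mathcal D_{/FZ'}\to\mathcal D_{/FZ}$ preserves limits. Taking the limit over $N$ and applying Proposition 5(a) to $Y$ and $Y'$ gives $FX\simeq FZ\times_{FZ'}FX'$. ∎

## 5. From (E) and (W) to $V$-excision

Replacing $\mathcal D$ by $\mathcal D_{/F(1)}$ changes neither (1) nor (4). So in this section we assume that $F$ is reduced.

Call a finite composite of $V$-cells *$V$-cellular*. These maps are closed under cobase change. By pasting, (E) extends to pushouts along $V$-cellular maps.

**Lemma 6.** (a) If $f:X\to A$ and $gf:X\to B$ are $V$-cellular, then so is $g$.

(b) Suppose $V^K\ne0$ for every isotropy group $K$ of $N$. For $Y\in\mathcal C_{X/}(N)$ and any map $A'\to A$ of finite $G$-spaces over $N$, the map $Y(A')\to Y(A)$ is $V$-cellular.

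*Proof.* (a) By induction we may assume that $f$ is a single $V$-cell. Induction preserves pushouts, so the codiagonal $A\sqcup_XA\to A$ is also a $V$-cell. Now $g$ factors as $A\to A\sqcup_XB\to B$. These two maps are cobase changes of $gf$ and of the codiagonal.

(b) Up to equivalence, $A$ is obtained from $A'$ by attaching finitely many cells $G/K\times D^n$. Each such $K$ fixes a point of $N$, so $V^K\neq0$. An attachment gives a cobase change of a map induced from $K$ in $\mathcal C_{X/}$. That map is in turn a cobase change of the corresponding induced map in $\mathcal C$. ∎

**Proposition 7.** Assume (E) for $H=G$. Let $N$ be a closed $G$-manifold. Suppose that for each isotropy group $K$ of $N$ we have $V^K\neq0$ and the Wirthmüller maps for $K\le G$ are equivalences. Then $w_N(Y)$ is an equivalence for every $Y\in\mathcal C_{1/}(N)$.

*Proof.* Let $A\subseteq N$ be closed and invariant, with $A$ and $N\setminus A$ of finite homotopy type. The inclusions $N\setminus A\subseteq N\setminus t$ for $t\in A$ give a map
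$$s_A:F\bigl(Y(N,N\setminus A)\bigr)\to\lim_{t\in A}F\bigl(Y(N,N\setminus t)\bigr),$$
natural in $A$. The map $s_\emptyset$ is an equivalence and $s_N=w_N(Y)$. We use three facts.

(i) If $A\subseteq A'$ and $N\setminus A'\subseteq N\setminus A$ are equivalences, then $s_A\simeq s_{A'}$.

(ii) Suppose $A=A_1\cup A_2$ is a homotopy pushout over $A_{12}=A_1\cap A_2$. If $s_{A_1}$, $s_{A_2}$ and $s_{A_{12}}$ are equivalences, then so is $s_A$.

Indeed, the targets of the four maps form a pullback. The four open complements form a pushout, and hence so do the four objects $Y(N,N\setminus -)$. The maps from $1$ to these objects are $V$-cellular by Lemma 6(b). The maps between them are then $V$-cellular by Lemma 6(a). So by (E), the sources also form a pullback.

(iii) If $A$ is a closed invariant submanifold, then $s_A$ is the scanning map $w_A(Y')$ for some $Y'$.

Indeed, take a tubular neighbourhood $O\to A$ with fibres $O_t$, and put $Y'_t=Y(O_t,O_t\setminus t)$. Fubini and excision give
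$$Y'(A)=Y(O,O\setminus A)\simeq Y(N,N\setminus A),$$
$$Y'(A,A\setminus t)=Y\bigl(O,(O\setminus A)\cup(O\setminus O_t)\bigr)=Y(O,O\setminus t)\simeq Y(N,N\setminus t).$$
These identifications are induced by inclusions, so they commute with the collapse maps.

Now induct on $\dim N$, starting with the empty manifold. By equivariant Morse theory [W, §4], there is a filtration $\emptyset=N_0\subset\dots\subset N_k=N$ by compact invariant submanifolds of codimension zero, with $N_i=N_{i-1}\cup h_i$ and
$$h_i\cong G\times_K\bigl(D(W_-)\times D(W_+)\bigr),\qquad N_{i-1}\cap h_i\cong G\times_K\bigl(S(W_-)\times D(W_+)\bigr).$$
Here $K$ is an isotropy group of $N$ and $W_\pm$ are $K$-representations, all depending on $i$.

By (i) and (iii), $s_{h_i}$ is a scanning map for $G/K$. It is an equivalence by hypothesis. Likewise $s_{N_{i-1}\cap h_i}$ is a scanning map for the submanifold $G\times_KS(W_-)$. This has smaller dimension, so the map is an equivalence by induction. By (ii), every $s_{N_i}$ is an equivalence. ∎

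*Proof of (4)⇒(1).* We use (W) only for isotropy groups of $M=S(V)$. It suffices to treat a cocartesian $M$-square $\Xi=(X,Y,Z)$ for the group $G$, since the same argument applies to each subgroup.

Let $\Xi'$ be the pushout of the maps from $\Xi$ to the constant squares $1$ and $Z$. With $\bar Y=Y\sqcup_X1$, we have
$$\Xi'=\bigl(\bar Y(M),\ t\mapsto\bar Y(M,\{t\}),\ 1\bigr).$$
The inclusion $\{t\}\subseteq M\setminus\{-t\}$ is an equivalence over $M$. So $\Xi'$ is the scanning square of $\bar Y$, reindexed by the antipodal map. By Proposition 7, $F\Xi'$ is cartesian.

We claim that $F\Xi\simeq FZ\times_{F\Xi'}1$, where $FZ$ and $1$ denote constant squares. We check this at each vertex.

- At the first vertex it follows from (E), because $X=Y(\emptyset)\to Y(M)=Z$ is $V$-cellular by Lemma 6(b).
- At the middle vertex it can be checked on orbits $G/K\to M$. There $V^K\ne0$, so (E) applies to every pushout in $\mathcal C^K$.
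- At the last vertex it is trivial.

Thus $F\Xi$ is a pullback of cartesian squares, and is cartesian. ∎

## 6. Cubes

Let $I$ be the $G$-poset of proper nonempty subsets of $J$. An $I$-square is a $J$-cube, and $|I|=S(V)$ for $V=\overline{\mathbb R}[J]$. Applying (5) to join squares of shape $I$ gives (2).

For the converse we use the argument of [R] and [DM, 3.23], with a retraction in place of a sequential colimit.

First let $U\subseteq J$ be nonempty and invariant. Any cube of the form $T\mapsto Y_{T\cup U}$ is both cartesian and cocartesian. To see this, regard $T\mapsto T\cup U$ as a functor to the poset of subsets containing $U$.

- On nonempty subsets $T$ it is left adjoint to the inclusion. So the limit of the punctured cube is $Y_U$.
- On proper subsets $T$ it is right adjoint to $S\mapsto S\setminus U$. So the colimit of the punctured cube is $Y_J$.

Now assume (2), and let $Y$ be a cocartesian cube. Each cube $Y^T=(U\mapsto Y_{U\cup T})$ is cocartesian for the stabilizer of $T$. This holds by hypothesis if $T=\emptyset$, and by the previous paragraph otherwise. By (2.2), the equivalence $\theta_V$ factors, naturally in $T$, as
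$$F(Y_T)\to P(Y^T)=\lim_{U\ne\emptyset}F(Y_{U\cup T})\to T_VF(Y_T).$$
As a cube in $T$, the middle term is a limit of cartesian cubes. So $FY$ is a retract of a cartesian cube. The same argument applies to subgroups. This proves (5) and completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

We have $\operatorname{Iso}_H(V)=\{H\cap K:K\in\operatorname{Iso}_G(V)\}$. Also, $V^K\neq0$ precisely when $K$ lies in a member of $\operatorname{Iso}_G(V)$. So if $\operatorname{Iso}_G(W)\subseteq\operatorname{Iso}_G(V)$, condition (4) for $V$ implies condition (4) for $W$.

Conversely, let $K\in\operatorname{Iso}_G(W)\setminus\operatorname{Iso}_G(V)$.

**Case $K=G$.** Then $V^G=0$ and $W^G\ne0$. Let $\widetilde E\mathcal P$ be the pointed $G$-space with $G$-fixed points $S^0$ and with contractible fixed points for all proper subgroups. Put $F(X)=\widetilde E\mathcal P\wedge X$.

Both $F$ and $T_VF$ are trivial on proper subgroups. Restriction to $G$-fixed points identifies $(\Omega^VF\Sigma^VX)^G$ with $X^G=F(X)^G$. Hence $F$ is $V$-excisive. But $X\mapsto X^G$ does not take all pushouts to pullbacks, so $F$ fails (E) for $W$.

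**Case $K\neq G$.** Put $U=V\oplus\mathbb R$, and let $H$ be the pointwise stabilizer of $U^K$. If $V^K=0$, then $H=G$. Otherwise $H$ is the stabilizer of an ordered basis of $V^K$, so $H\in\operatorname{Iso}_G(V)$. In both cases $K\subsetneq H$. Also $K\in\operatorname{Iso}_H(W)$.

Let $F(X)=\operatorname{colim}_n\Omega^{nU}\Sigma^{nU}X$. This is the zeroth space of the suspension spectrum indexed on $U^\infty$. It satisfies $F\simeq\Omega^VF\Sigma^V$ [LMS, Chapter I], so it is $V$-excisive.

Let $L$ be the tangent representation of $H/K$ and let $d=\dim L^K$. On $\pi_d^H$, the Wirthmüller map for $S^0$ is
$$\operatorname{colim}_n[S^d\wedge S^{nU},H/K_+\wedge S^{nU}]^H\to\operatorname{colim}_n[S^d\wedge S^{nU},S^L\wedge S^{nU}]^K,$$
given by restriction and collapse.

Every $K$-fixed point of $S^d\wedge S^{nU}$ is $H$-fixed. The only $H$-fixed point of $H/K_+\wedge S^{nU}$ is the base point. So every class in the image has degree $0$ on $K$-fixed points. The inclusion $S^{L^K}\to S^L$ has degree $1$ on $K$-fixed points, so the map is not surjective. Thus $F$ fails (W) for $W$. ∎

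**Example.** The members of $\operatorname{Iso}_G(\overline{\mathbb R}[J])$ are the stabilizers of nonconstant functions $J\to\mathbb R^n$. These are the intersections of nonempty families of stabilizers of proper nonempty subsets of $J$. Theorem B therefore decides every implication between the cubical conditions (5). For instance, $J$ and $J_+$ define the same condition if and only if $J$ is not transitive.

## 8. The setting of Dotto and Moi

In this section $G$ is finite. Homotopy functors are applied to pointwise cofibrant diagrams.

### Comparison of frameworks

A $G$-model category $\mathscr C$ defines a $G$-category with $\mathcal C^H=\mathscr C^H[\text{weak equivalences}^{-1}]$. It has finite limits and colimits, because restrictions are both left and right Quillen functors [DM, 2.2] and the double coset formula gives base change. A homotopy functor defines a $G$-functor.

For a finite $G$-poset $I$, the natural functor from the localization of the category $\mathscr C^I_a$ of $G$-diagrams to $\operatorname{Fun}_G(I,\mathcal C)$ is an equivalence. To see this, consider evaluation to $\prod_{[i]\in I/G}\mathcal C^{G_i}$. On both sides it is conservative, preserves colimits and has a left adjoint; for the strict side see [DM, 2.6, 2.8 and the proof of 2.10]. Both sides are therefore monadic over this product.

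On both sides, the free diagram on $c\in\mathcal C^{G_i}$ has as its value at $j$ the coproduct of the translates of $c$, indexed by the $G_j$-set $\{i'\in Gi:i'\le j\}$. The comparison functor thus identifies the two monads, and is an equivalence [Lu, 4.7.3.16].

The homotopy colimit and limit of [DM] are the derived adjoints of the constant diagram functor, by [DM, §§2.3–2.4]. So the two notions of (co)cartesian cube agree. Consequently, $G$-excision in the sense of [DM] is condition (5) for $J=G_+$, imposed **only for $H=G$**. Note that $\overline{\mathbb R}[G_+]=\rho$.

### Proof of Theorem C(a)

Suppose $\mathcal C$ is pointed. By the double coset formula, any $H$-object, $H$-square or $H$-equivariant $J$-cube $Y$ is a retract of $\operatorname{Res}^G_H\operatorname{Ind}_H^GY$. Induction preserves cocartesian diagrams. So for $V=\rho$, each of (2), (5) and (E) holds for all subgroups as soon as it holds for $G$.

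A $G$-excisive functor is therefore $\rho$-excisive. Since $\rho|_H$ contains the regular representation of $H$, Corollary 4 and Theorem A show that it is $H$-excisive.

The same observation gives (i)⇔(ii). The set $\operatorname{Iso}_G(\rho)$ contains every subgroup, so Theorems A and B give (i)⇔(iv). Theorem A and Proposition 7, with $N=J$ and $Y$ constant, give (i)⇒(iii).

Finally, assume (iii). Then (E) holds for all subgroups. Let $K\le H$ and $Y\in\mathcal C^K$, and put $c=\operatorname{Ind}_K^GY$. The map $w_{H/K}(Y)$ is a retract of $w_{H/K}(\operatorname{Res}^G_Kc)$. Since $H/K$ is a summand of the $H$-set $G/K$, the latter is a retract of the restriction to $H$ of
$$\Phi\Bigl(\bigvee_{G/K}c\Bigr)\to\prod_{G/K}\Phi(c).$$
Hence (W) holds, and Theorem A gives (i). ∎

### Proof of Theorem C(b)

Let $G$ be dihedral of order $8$. Choose distinct conjugate reflection subgroups $K,K'$, and let $H=K\times K'$. This subgroup is normal in $G$.

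**Construction.** For a simplicial set $X$, let $A(X)$ be the preimage of $1$ under the augmentation $\mathbb F_2[X]\to\mathbb F_2$. The Dold–Thom functor is $G$-linear [DM, 3.9, 3.30], so $X\mapsto\mathbb F_2[X]$ is a $G$-excisive homotopy functor. So is $A$, since it is a fibre over the constant discrete functor $\mathbb F_2$.

A vertex of $A(X)$ is a finite set of vertices of $X$ of odd cardinality. If a $2$-group $L$ acts on $X$, it follows that
$$A(X)^L\ne\emptyset\iff X^L\neq\emptyset.$$

Let $E(S)$ be the simplicial set $[n]\mapsto S_n^{\,n+1}$, the diagonal of the Čech nerve of $S\to *$. It is contractible if $S\neq\emptyset$ and empty otherwise, and $E$ commutes with fixed points. Define functors $sSet\to sSet^H$ by
$$\Psi_1(X)=\operatorname{Map}(H/K,A(X)),\qquad \Psi_2(X)=E\bigl(\operatorname{Map}(H/K',X)\sqcup H/K'\bigr).$$
If $L\le H$ acts on $X$, then, since $H$ is abelian:

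- $\Psi_1(X)^L\neq\emptyset$ if and only if $X^{L\cap K}\ne\emptyset$;
- $\Psi_2(X)^L$ is contractible if $X^{L\cap K'}\ne\emptyset$ or $L\le K'$, and is empty otherwise.

Both are homotopy functors. Put
$$\Psi=\Psi_1\times\Psi_2,\qquad\Phi(X)=G\times_H\Psi(X).$$
For $L\le G$ acting on $X$, the space $\Phi(X)^L$ is empty unless $L\le H$. If $L\le H$, it is a disjoint union of fixed-point spaces of $\Psi(X)$ for conjugate actions. So $\Phi$ is a homotopy functor.

For a cube $Y$, the cube $\Phi(Y)$ maps to the constant cube $G/H$, with fibre $\Psi(Y|_H)$ over $eH$. Hence, for a $G$-equivariant cube $Y$, the cube $\Phi(Y)$ is cartesian if and only if $\Psi(Y|_H)$ is. For an $H$-equivariant cube $Y$, if $\Phi(Y)$ is cartesian then so is $\Psi(Y)$.

**$\Phi$ is $G$-excisive.** Let $Y$ be a cocartesian $G_+$-cube with first vertex the $G$-object $X$. For each $L\le H$ we claim that
$$\Psi_1(X)^L\neq\emptyset\ \Longrightarrow\ \Psi_2(X)^L\ne\emptyset.\tag{8.1}$$
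If $L\le K'$ this is automatic. If $L=H$, it holds because $K$ and $K'$ are conjugate in $G$, so $X^K\cong X^{K'}$. In the remaining cases $L\cap K'$ is trivial, and the hypothesis implies $X\neq\emptyset$.

Let $R$ be the homotopy limit of the punctured cube $\Psi_2(Y|_H)$. It is a limit of subterminal objects, so each $R^L$ is empty or contractible. The cube $\Psi_1(Y|_H)$ is cartesian because $A(Y)$ is. The comparison map for $\Psi(Y|_H)$ is therefore
$$\Psi_1(X)\times\Psi_2(X)\to\Psi_1(X)\times R.$$
If $\Psi_1(X)^L$ is empty, both sides have empty $L$-fixed points. Otherwise (8.1) shows that $\Psi_2(X)^L$ and $R^L$ are both contractible. So the map is an equivalence.

**$\Phi$ is not $H$-excisive.** Let $Y$ be the join $H_+$-cube of the $H$-space $X=H/K$. It is cocartesian. Its vertices other than $X$ are points or $X\star S(\mathbb R[H])$, and the latter has an $H$-fixed point. So $\Psi_2$ is terminal on the punctured cube.

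The homotopy limit of the punctured cube $\Psi(Y)$ therefore receives a map from $\Psi_1(X)$. It has an $H$-fixed point, because $X^K\ne\emptyset$. But $X^{K'}=\emptyset$, so $\Psi(X)^H=\emptyset$. Thus $\Psi(Y)$ is not cartesian, and neither is $\Phi(Y)$. ∎
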